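\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Lf}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\skp}{skip}

\title{Sequential repair of long MDS codes costs a factor of two:\\ the trade-off between repair I/O and skip cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An MDS array code stores $\ell$ packets on each of $n$ nodes and tolerates the loss of any $r$ nodes. By the cut-set bound, the repair of one node reads on average at least a $1/r$ fraction of each surviving node. The known codes that meet this bound read scattered packets. Scattering is measured by the \emph{skip cost}, the number of unread packets between the first and the last packet that a helper reads. Codes with zero skip cost that read a fraction of about $2/r$ are known for every length. To our knowledge, it was open whether larger sub-packetization or a better layout of the packets can remove this factor of two.

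We show that it cannot. For every $\varepsilon>0$ and all large $r$, an MDS code of length at least $r^{O(1/\varepsilon^2)}$ with zero skip cost reads at least $2-\varepsilon$ times the cut-set bound. We also determine the entire trade-off for long codes up to an absolute constant. If the average skip cost is at most $\sigma\ell$, the least relative excess over the cut-set bound is $\Theta\big((1-1/r-\sigma)^2\big)$, uniformly in $r\ge2$ and $0\le\sigma\le1-1/r$. The lower bounds hold for every sub-packetization level and alphabet, for nonlinear codes, and for layouts that vary from node to node.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A storage system based on a maximum distance separable (MDS) code spreads a file over $n$ nodes so that any $k$ of them determine it. It then survives $r=n-k$ failures with the least possible redundancy. Most failures affect a single node, and the cost of rebuilding that node is a main concern in the choice of a code. Suppose that each node holds $\ell$ packets. Dimakis et al.~\cite{dimakis} showed that the surviving nodes must supply at least
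\begin{equation}
\label{eq:cutset}
\frac{n-1}{r}\cdot\ell\quad\text{packets.}
\end{equation}
This is the \emph{cut-set bound}. Optimal-access codes~\cite{SAK15,YB17,Clay} meet it even when one counts the packets read from disk, which is the \emph{repair I/O}.

The time that a disk takes to deliver a set of packets also depends on where they lie. In the known optimal-access codes, a typical repair reads many short runs spread over the whole node. Zhang et al.~\cite{ZCDEKL} introduced the \emph{skip cost} to measure this effect. It counts the packets that a helper passes over without using, and it is zero exactly when the helper makes one sequential read.

Sequential repair is possible if one reads more. For $\ell=r$ there are codes in which most helpers read one packet and the others read everything~\cite{GR17,HashTag}. For long codes the total is about twice \eqref{eq:cutset}. Later designs improve the cost at concrete parameters (see Section~\ref{sec:related}). We know of no earlier lower bound beyond \eqref{eq:cutset} for sequential repair with unrestricted $\ell$. The known obstacles to optimal access are bounds on $\ell$, and they say nothing about a code that has many packets and arranges them well.

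This paper asks how much repair I/O must be paid for a given skip cost when the code, the number of packets and their order on every node may all be chosen freely.

\medskip
\noindent\textbf{Our contributions.} We answer the question for long codes, exactly to first order at zero skip cost and up to a constant factor in the excess elsewhere. All costs are averaged over the failed node and the helper, so the lower bounds also apply to worst-case costs.

\begin{itemize}
\item \textbf{Sequential repair costs a factor of two.} As $n\to\infty$, the least repair I/O with zero skip cost lies between $2-O(r^{-1/2})$ and $2-1/r$ times the cut-set bound. A length polynomial in $r$ already forces the factor $2-\varepsilon$. For long codes the factor stays $2-o(1)$ as long as the skip cost is $o(\ell)$.

\item \textbf{The trade-off is quadratic.} A helper that reads $\ell/r$ packets skips at most $(1-1/r)\ell$. To bring the average skip cost down to $(1-1/r-\Delta)\ell$, a long code must exceed the cut-set bound by a relative amount of at least $\Delta^2/5$, and $2\Delta^2$ suffices in the limit. The two constants tend to $1/3$ and $1$ as $r$ grows. We do not determine the exact constant.

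\item \textbf{Optimal access forces almost the largest skip cost.} In every optimal-access code, of any length, each helper has average skip cost at least $\big(1-\frac1r-\frac{2r}{n-1}\big)\ell$.
\end{itemize}

The reason behind these bounds is as follows. Suppose that a set of failures reads only from a short window at many helpers. Then few parity packets are available to these failures, so their nodes must read a great deal from one another. Sequential reads create many such sets, and we add up the extra reads over a continuous family of windows.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:background} fixes the model and reviews earlier work, and Section~\ref{sec:main} states the results. Section~\ref{sec:optimal} treats optimal-access codes and introduces the basic counting argument. Section~\ref{sec:general} proves the general lower bound. Section~\ref{sec:codes} gives the codes for the upper bound. Section~\ref{sec:conclusion} lists open questions.

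\section{Background and related work}
\label{sec:background}

\subsection{Preliminaries}
\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. Let $\Sigma$ be an alphabet of size $q\ge2$. An $(n,k,\ell)$ \emph{MDS array code} is a set $\Cc\subseteq(\Sigma^\ell)^n$ whose projection onto any $k$ of the $n$ nodes is a bijection onto $(\Sigma^\ell)^k$. Linearity is not assumed. For a codeword $c$, node $j$ stores the packets $c_j(1),\dots,c_j(\ell)$ in this order. Reordering the packets of any node gives another MDS array code, so the definition covers all layouts. Throughout, $k\ge1$ and $r=n-k\ge2$.

A \emph{repair scheme} is a family of sets $S_{ij}\subseteq[\ell]$, for distinct $i,j\in[n]$, such that $c_i$ is a function of the packets $\{c_j(y): j\ne i,\ y\in S_{ij}\}$. We call $S_{ij}$ the \emph{read} of failure $i$ at helper $j$. It may be empty. The skip cost of a nonempty set is
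\[
\skp(S)=\max S-\min S+1-|S|,
\]
and $\skp(\emptyset)=0$. Put $\beta_{ij}=|S_{ij}|/\ell$. The \emph{average read} and the \emph{average skip cost} of the scheme are
\begin{equation}
\label{eq:averages}
\beta=\frac{1}{n(n-1)}\sum_{i\ne j}\beta_{ij},
\qquad
\kappa=\frac{1}{n(n-1)}\sum_{i\ne j}\frac{\skp(S_{ij})}{\ell}.
\end{equation}
The cut-set bound says that $r\beta\ge1$. The scheme has \emph{optimal access} if $\beta_{ij}=1/r$ for all $i\ne j$.

For $I\subseteq[n]$ and $j\notin I$ we define
\begin{equation}
\label{eq:uB}
u_j(I)=\frac1\ell\,\Big|\bigcup_{i\in I}S_{ij}\Big|,
\qquad
B(I)=\sum_{\substack{i,i'\in I\\ i\ne i'}}\beta_{ii'}.
\end{equation}
Thus $u_j(I)$ is the fraction of node $j$ that the failures in $I$ use, and $B(I)$ is the amount that they read from one another.

\subsection{Repair I/O and skip cost of MDS array codes}
\label{sec:related}

Sasidharan, Agarwal and Kumar~\cite{SAK15} and Ye and Barg~\cite{YB17} construct optimal-access codes with $\ell=r^{\lceil n/r\rceil}$. Clay codes~\cite{Clay} bring such codes into a storage system. Guruswami and Rawat~\cite{GR17} obtain $r\beta\le1+1/t$ with $\ell=r^t$. For $t=1$ their reads are sequential. As Yuan and Ge~\cite{YG26} recount, the same is true of HashTag codes~\cite{HashTag} with $\ell=r$, and Liu and Zhang gave sequential-repair codes with $\ell=r^2$ that have lower average I/O at the parameters they consider. The LESS codes of Cheng et al.~\cite{LESS} are designed to reduce both the data read and the number of seeks.

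The closest earlier lower bounds are those of Yuan and Ge~\cite{YG26}. They fix the read patterns of several known codes and bound the worst-case skip cost under any packet order that is common to all nodes. For those patterns their worst-case bounds are finer than our average-case ones. Our bounds range over all codes, repair schemes and layouts, and they allow the repair I/O to exceed the cut-set bound. Table~\ref{tab:comparison} summarizes the comparison.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.4}
\caption{Bounds on the least repair I/O of long MDS codes, in units of the cut-set bound. Here $\Delta=1-\frac1r-\sigma$.}
\label{tab:comparison}
\begin{tabular}{l|c|c|c}
\hline\hline
Source & Average skip cost & Lower bound & Upper bound\\
\hline
\cite{dimakis,SAK15,YB17} & unrestricted & $1$ & $1$\\
\cite{dimakis,GR17} & $0$ & $1$ & $2-1/r$\\
This paper & $0$ & $2-4\sqrt{2/r}$ & as above\\
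This paper & at most $\sigma$ & $1+\Delta^2/(\sqrt3+1/r)^2$ & $1+\frac{r}{r-1}\Delta^2$\\
\hline
\end{tabular}
\end{table}

\medskip
\noindent\textbf{Zero skip cost with few helpers.} The codes of~\cite{ZCDEKL,ZKD25,YG26} repair a systematic node by reading a contiguous half of each of $k+1$ helpers, at rates approaching up to $3/4$. This is optimal for that number of helpers. The total read is about $r/2$ times \eqref{eq:cutset}, up to a constant factor, and the redundancy grows with $k$. These results therefore concern a different regime.

\medskip
\noindent\textbf{Bounds in terms of sub-packetization.} For fixed $r$, optimal access requires $\ell$ to be exponential in $n$~\cite{TWB14,BK18}, and so does optimal bandwidth~\cite{AG19}. Recent work bounds the cost of linear repair in terms of $\ell$ and the field size~\cite{LW26,Wu26}. These results restrict $\ell$, while ours restrict only the shape of the reads.

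\medskip
\noindent\textbf{Earlier ideas used in the proofs.} Proposition~\ref{prop:order} is a packet-level form of the acyclic subgraph bound of index coding~\cite{BBJK}; repairing nodes in a fixed order is also a standard device for regenerating codes~\cite{dimakis,Duursma}. Proposition~\ref{prop:set} uses the random ordering from the proof of the Caro--Wei bound~\cite{AS}. Proposition~\ref{prop:same} is a form of the interference alignment property of optimal repair~\cite{SRKR}. Proposition~\ref{prop:typical} is a double count in the style of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}. The codes in Section~\ref{sec:codes}, and the proof that they are MDS, are those of~\cite{GR17} with a different distribution of the nodes among the coordinates. All of these statements are proved below.

\section{MDS codes with small skip cost}
\label{sec:main}

We measure repair I/O relative to the cut-set bound and treat the skip cost as a budget.

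\begin{definition}
An MDS array code with $r$ parity nodes is \emph{$(a,\sigma)$-repairable} if it has a repair scheme with $r\beta\le a$ and $\kappa\le\sigma$. Let $\rho_r(\sigma)$ be the infimum of all $a$ such that $(a,\sigma)$-repairable $(n,n-r,\ell)$ MDS array codes exist for infinitely many $n$. The alphabet and $\ell$ may depend on $n$.
\end{definition}

\begin{remark}
The cut-set bound gives $\rho_r(\sigma)\ge1$, and optimal-access codes give equality for $\sigma\ge1-1/r$. Since reads may be empty, the definition allows each failure to choose its own helpers.
\end{remark}

\begin{theorem}
\label{thm:main}
Let $r\ge2$ and $0\le\sigma\le1-1/r$, and put $\Delta=1-1/r-\sigma$. Then
\begin{equation}
\label{eq:main1}
1+\frac{\Delta^2}{(\sqrt3+1/r)^2}\ \le\ \rho_r(\sigma)\ \le\ 1+\frac{r}{r-1}\,\Delta^2 .
\end{equation}
Moreover,
\begin{equation}
\label{eq:main2}
\rho_r(\sigma)\ \ge\ 2-4\sqrt{\sigma+2/r}.
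\end{equation}
In particular, $\rho_r(\sigma)\to2$ when $r\to\infty$ and $\sigma\to0$.
\end{theorem}

At the two ends of the trade-off we also have statements for explicit lengths.

\begin{theorem}
\label{thm:zero}
There is an absolute constant $K$ with the following property. Let $0<\varepsilon<1$, $r\ge K/\varepsilon^2$ and $n\ge r^{K/\varepsilon^2}$. Then every repair scheme with zero skip cost for an $(n,n-r,\ell)$ MDS array code has $r\beta\ge2-\varepsilon$.
\end{theorem}

\begin{theorem}
\label{thm:optimal}
For every optimal-access repair scheme of an $(n,n-r,\ell)$ MDS array code and every node $j$,
\[
\frac{1}{n-1}\sum_{i\ne j}\skp(S_{ij})\ \ge\ \Big(1-\frac1r-\frac{2r}{n-1}\Big)\ell .
\]
\end{theorem}

We prove Theorem~\ref{thm:optimal} first, since it shows the counting argument in its simplest setting. The lower bounds in Theorems~\ref{thm:main} and~\ref{thm:zero} are proved in Section~\ref{sec:general}, and the upper bound in Section~\ref{sec:codes}.

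\section{Skip cost of optimal-access codes}
\label{sec:optimal}

\subsection{A counting bound}

The first proposition holds for every repair scheme.

\begin{proposition}
\label{prop:order}
Let $i_1,\dots,i_t$ be distinct nodes and put $I_s=\{i_1,\dots,i_s\}$, with $I_0=\emptyset$. For every set $P$ of $r$ nodes disjoint from $I_t$,
\begin{equation}
\label{eq:order}
\sum_{s=1}^{t}\big(1-u_{i_s}(I_{s-1})\big)\ \le\ \sum_{j\in P}u_j(I_t).
\end{equation}
\end{proposition}

\begin{proof}
Call a packet of node $i_s$ \emph{free} if no failure in $I_{s-1}$ reads it. Let $f$ be the number of free packets, so that the left side of \eqref{eq:order} is $f/\ell$. Fix the values of all packets outside $P$ that are not free. There are $k$ nodes outside $P$, so exactly $q^f$ codewords take these values.

Suppose that two of these codewords agree on $\bigcup_{i\in I_t}S_{ij}$ for every $j\in P$. We show by induction on $s$ that they agree on node $i_s$. Consider the packets read by failure $i_s$. Those in $P$ agree by assumption, and those in $I_{s-1}$ agree by induction. Those in $i_{s+1},\dots,i_t$ are not free, and neither are those outside $I_t\cup P$, so they agree as well. Hence the repair of $i_s$ has the same outcome for both codewords.

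The two codewords now agree outside $P$, so they are equal. Therefore $q^f$ is at most the number of possible values of the packets that $I_t$ reads in $P$. This is \eqref{eq:order}.
\end{proof}

For $t=1$ the proposition says that $\sum_{j\in P}\beta_{ij}\ge1$. Averaging over $P$ recovers the cut-set bound. It also shows that, for each $i$, at most $r-1$ helpers $j$ have $\beta_{ij}<1/r$.

\subsection{All helpers are used equally}

\begin{proposition}
\label{prop:same}
Suppose that the scheme has optimal access and $|I|\le k-1$. Then $u_j(I)$ has the same value, denoted $u(I)$, for all $j\notin I$.
\end{proposition}

\begin{proof}
Let $j,j'\notin I$ be distinct. At least $r+1$ nodes lie outside $I$, so we can choose a set $P\ni j$ of $r$ nodes that avoids $I\cup\{j'\}$. Fix the contents of the $k-1$ nodes outside $P\cup\{j'\}$, and let $\Cc'$ be the set of codewords with these contents.

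Let $i\in I$, and let $c,c'\in\Cc'$ agree on the packets $S_{ij'}$ of node $j'$. We claim that they agree on all packets that $i$ reads in $P$. There are $q^\ell$ codewords that agree with $c'$ outside $P\cup\{i\}$. They are distinguished by node $i$, and hence by the packets that $i$ reads in $P$. By optimal access there are exactly $\ell$ such packets, so every possible value of these packets occurs. Let $c''$ be the one among these codewords in which they take the same values as in $c$. Then $c''$ and $c$ agree on everything that $i$ reads, so $c''_i=c_i=c'_i$. Thus $c''$ and $c'$ agree outside $P$, and $c''=c'$. The claim follows.

Within $\Cc'$, the packets that $I$ reads at $j'$ therefore determine the packets that $I$ reads at $j$. By the MDS property, node $j$ takes every value in $\Sigma^\ell$ on $\Cc'$. Hence $u_j(I)\le u_{j'}(I)$, and the reverse inequality follows by symmetry.
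\end{proof}

\subsection{Proof of Theorem~\ref{thm:optimal}}

For $k=1$ the bound is negative, so assume $k\ge2$. The \emph{left gap} of failure $i$ at $j$ is $(\min S_{ij}-1)/\ell$, and its \emph{right gap} is $(\ell-\max S_{ij})/\ell$. List the nodes other than $j$ as $i_1,\dots,i_{n-1}$ so that their left gaps satisfy $g_1\ge\dots\ge g_{n-1}$. For $0\le s\le k-1$ put $x_s=1-u(I_s)$. Then $x_0=1$. No failure in $I_s$ reads any of the first $g_s\ell$ packets of $j$, so $g_s\le x_s$ for $1\le s\le k-1$.

Propositions~\ref{prop:order} and~\ref{prop:same}, with $t=k-1$, give $\sum_{s=0}^{k-2}x_s\le r(1-x_{k-1})$. Consequently
\[
\sum_{s=1}^{n-1}g_s\ \le\ \sum_{s=1}^{k-2}x_s+(r+1)x_{k-1}\ \le\ r-1+x_{k-1}\ \le\ r .
\]
The right gaps sum to at most $r$ in the same way. Since $\skp(S_{ij})/\ell$ equals $1-1/r$ minus the two gaps, the theorem follows. \qed

\section{Lower bound for arbitrary repair schemes}
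\label{sec:general}

The proof of Proposition~\ref{prop:same} needs exact equality in the cut-set bound. In general, different helpers may group the failures in unrelated ways. We first show that most helpers nevertheless obey a common inequality, and then apply that inequality at one helper.

\subsection{Typical helpers}

\begin{proposition}
\label{prop:set}
Let $I$ be a set of $t\ge1$ nodes. At most $r-1$ nodes $j\notin I$ satisfy
\begin{equation}
\label{eq:exceptional}
r\,u_j(I)\,\big(t+B(I)\big)<t^2 .
\end{equation}
\end{proposition}

\begin{proof}
For $i\in I$ and $y\in[\ell]$, let $m(i,y)$ be the number of failures in $I\setminus\{i\}$ that read packet $y$ of node $i$. These $t\ell$ numbers sum to $\ell B(I)$. Order $I$ uniformly at random. The packet $(i,y)$ is free, in the sense of the proof of Proposition~\ref{prop:order}, exactly when $i$ precedes all of its readers. This has probability $1/(1+m(i,y))$. Taking expectations in \eqref{eq:order} and applying the Cauchy--Schwarz inequality, we obtain
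\[
\sum_{j\in P}u_j(I)\ \ge\ \frac1\ell\sum_{i\in I}\sum_{y\in[\ell]}\frac{1}{1+m(i,y)}\ \ge\ \frac{t^2}{t+B(I)}
\]
for every set $P$ of $r$ nodes outside $I$. So \eqref{eq:exceptional} cannot hold for all $j\in P$.
\end{proof}

The exceptional helpers in Proposition~\ref{prop:set} depend on $I$, whereas we need to choose the sets of failures after looking at the helper. In a long code the quantifiers can be exchanged.

\begin{proposition}
\label{prop:typical}
Let $b,\delta,\mu\in(0,1)$, and put
\begin{equation}
\label{eq:N}
t=\Big\lceil\frac{2rb}{\delta}\Big\rceil,\qquad N=\frac{2r}{\delta}\Big(\frac e\mu\Big)^{t}.
\end{equation}
Call a node $j$ \emph{typical} if every $C\subseteq[n]\setminus\{j\}$ with $u_j(C)\le b$ satisfies
\begin{equation}
\label{eq:typical}
r\,u_j(C)\,B(C)\ \ge\ (1-\delta)|C|^2-\mu^2n^2 .
\end{equation}
If $n\ge N$, then all but at most $N$ nodes are typical.
\end{proposition}

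\begin{proof}
See Appendix~\ref{app:typical}.
\end{proof}

\subsection{Summing over sliding windows}

Let $\omega=\beta+\kappa$. This is the average fraction of a helper that lies between the first and the last packet read, both included.

\begin{proposition}
\label{prop:window}
Let $0<b<1$ and $0<\eta\le1/2$. Define $N$ by \eqref{eq:N} with
\[
\delta=\eta(1-b),\qquad \mu=\eta^2b(1-b)/8 .
\]
If $n\ge N/\eta$, then every repair scheme of an $(n,n-r,\ell)$ MDS array code satisfies
\begin{equation}
\label{eq:window}
r\beta\ \ge\ 1+\frac{(1-\omega/b)_+^2}{1+2b}-12\eta .
\end{equation}
\end{proposition}

\begin{proof}
If $\omega>b$ this follows from the cut-set bound, so assume $\omega\le b$. Put $m=n-1$ and $z=1-\omega/b$. For $i\ne i'$ let $E_{ii'}=(r\beta_{ii'}-1)_+$, and let $\Ec=\sum_{i\ne i'}E_{ii'}$. For each $i$, at most $r-1$ of the numbers $r\beta_{ii'}-1$ are negative, and all of them are at least $-1$. Hence
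\begin{equation}
\label{eq:excess}
\Ec\ \le\ nm\,(r\beta-1)+n(r-1).
\end{equation}
We bound $\Ec$ from below in four steps.

\begin{enumerate}
\item \emph{Choice of a helper.} At least $(1-\eta)n$ nodes are typical. By averaging, some typical node $j$ satisfies
\[
\sum_{i\ne j}\omega_i\ \le\ \frac{m\omega}{1-\eta}\ \le\ m(\omega+2\eta b),
\qquad\text{where }\ \omega_i=\frac{|S_{ij}|+\skp(S_{ij})}{\ell}.
\]
Identify packet $y$ of node $j$ with the real interval $[(y-1)/\ell,\,y/\ell]$. Let $W_i\subseteq[0,1]$ be the smallest interval containing the packets in $S_{ij}$, with $W_i=\{0\}$ if $S_{ij}$ is empty. The length of $W_i$ is $\omega_i$. Put $a_i=b-\omega_i$ and $A=\{i\ne j: a_i\ge\eta b\}$. Every discarded node has $a_i<\eta b$, so
\begin{equation}
\label{eq:mass}
z-3\eta\ \le\ \frac{1}{mb}\sum_{i\in A}a_i\ \le\ 1 .
\end{equation}

\item \emph{One window.} Let $\Omega=\{(x,v): 0\le v\le b,\ -v\le x\le1\}$. Its area is at most $2b$. For $(x,v)\in\Omega$, let $u\le b$ be the length of $[x,x+v]\cap[0,1]$, and define
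\[
C=\{i\in A: W_i\subseteq[x,x+v]\},\qquad
L=\sum_{i\in C}\frac1{a_i},\qquad
Q=\sum_{\substack{i,i'\in C\\ i\ne i'}}\frac{E_{ii'}}{a_ia_{i'}} .
\]
Form a random set $C'\subseteq C$ by keeping each $i$ independently with probability $\eta b/a_i\le1$. We always have $u_j(C')\le u$. Since $r\beta_{ii'}\le E_{ii'}+1$,
\[
r\,\Ex B(C')\le(\eta b)^2(Q+L^2),
\qquad
\Ex|C'|^2\ge(\eta bL)^2 .
\]
Apply \eqref{eq:typical} to $C'$, take expectations and divide by $(\eta b)^2$. This gives
\[
(1-\delta-u)L^2\ \le\ uQ+\Big(\frac{\mu n}{\eta b}\Big)^2 .
\]
Now $1-\delta-u\ge(1-\eta)(1-u)$, because $\delta\le\eta(1-u)$. Also $\mu n/(\eta b\sqrt{1-u})\le\eta n/8\le\eta m/4$. Therefore
\begin{equation}
\label{eq:one}
\sqrt{1-\eta}\;L\ \le\ \sqrt{\frac{u}{1-u}\,Q}+\frac{\eta m}{4}.
\end{equation}

\item \emph{Three integrals.} For $i\in A$, the set of $(x,v)\in\Omega$ with $i\in C$ has area $\int_{\omega_i}^b(v-\omega_i)\,dv=a_i^2/2$. The set on which both $i$ and $i'$ belong to $C$ thus has area at most $\min\{a_i,a_{i'}\}^2/2\le a_ia_{i'}/2$. It follows that
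\begin{equation}
\label{eq:LQ}
\int_\Omega L=\frac12\sum_{i\in A}a_i,\qquad \int_\Omega Q\le\frac{\Ec}{2}.
\end{equation}
For fixed $v$ we have $u=v$ when $0\le x\le1-v$. On each of the two remaining ranges of $x$, the length $u$ runs through $[0,v]$ at unit speed. Hence
\begin{align}
\int_\Omega\frac{u}{1-u}
&=\int_0^b\Big(v+2\int_0^v\frac{u\,du}{1-u}\Big)dv \nonumber\\
&=\frac{b^2}{2}+2\int_0^b\frac{b-u}{1-u}\,u\,du
\ \le\ \frac{b^2}{2}(1+2b), \label{eq:J}
\end{align}
where the last step uses $(b-u)/(1-u)\le b$.

\item \emph{All windows.} Integrate \eqref{eq:one} over $\Omega$. By the Cauchy--Schwarz inequality, \eqref{eq:LQ} and \eqref{eq:J},
\[
\frac{\sqrt{1-\eta}}{2}\sum_{i\in A}a_i\ \le\ \frac b2\sqrt{(1+2b)\,\Ec}+\frac{\eta mb}{2}.
\]
Divide by $mb/2$ and use \eqref{eq:mass} together with $\sqrt{1-\eta}\ge1-\eta$. We get $\sqrt{(1+2b)\Ec}/m\ge z-5\eta$. As $0\le z\le1$, this implies
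\[
\frac{\Ec}{m^2}\ \ge\ \frac{z^2}{1+2b}-10\eta .
\]
\end{enumerate}
Finally, \eqref{eq:excess} gives
\[
r\beta-1\ \ge\ \frac{\Ec}{nm}-\frac{r-1}{m}\ \ge\ \frac{z^2}{1+2b}-10\eta-\frac1n-\frac{r-1}{m}.
\]
Each of the last two fractions is at most $r/n\le\eta$. This proves \eqref{eq:window}.
\end{proof}

\subsection{Proofs of the lower bounds}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Write $\rho=\rho_r(\sigma)$. Both bounds are trivial if $\rho>2$, so assume $\rho\le2$. For every $a>\rho$ there are arbitrarily long codes with $r\beta\le a$ and $\omega\le\sigma+a/r$. Apply Proposition~\ref{prop:window} to them, and let $\eta\to0$ and $a\to\rho$. We obtain
\begin{equation}
\label{eq:limit}
\rho\ \ge\ 1+\frac{1}{1+2b}\Big(1-\frac{\sigma+\rho/r}{b}\Big)_+^2
\end{equation}
for $0<b<1$, and for $b=1$ by continuity.

Put $\xi=\rho-1\in[0,1]$. Taking $b=1$ gives $\sqrt{3\xi}\ge\Delta-\xi/r\ge\Delta-\sqrt\xi/r$, which is the lower bound in \eqref{eq:main1}.

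For \eqref{eq:main2} take $b=\sqrt{\sigma+2/r}$. If $b\ge1/4$, the claim follows from $\rho\ge1$. Otherwise \eqref{eq:limit} gives $\rho\ge1+(1-b)^2/(1+2b)\ge2-4b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
We may assume $r\beta\le2$, so that $\omega=\beta\le2/r$. Take $\eta=\varepsilon/16$ and $b=2/(\eta r)$. For $r\ge2/\eta^2$ we have $b\le\eta$, and the parameters of Proposition~\ref{prop:window} satisfy
\[
\delta\ge\eta/2,\qquad t\le\lceil 8/\eta^2\rceil,\qquad 1/\mu\le 8r/\eta .
\]
Hence $N/\eta\le r^{K/\varepsilon^2}$ for a suitable absolute constant $K$. Since $\omega/b\le\eta$, inequality \eqref{eq:window} yields
\[
r\beta\ \ge\ 1+\frac{(1-\eta)^2}{1+2\eta}-12\eta\ \ge\ 2-16\eta\ =\ 2-\varepsilon. \qedhere
\]
\end{proof}

\section{Codes attaining the upper bound}
\label{sec:codes}

We use the parity checks of Guruswami and Rawat~\cite{GR17}. There the nodes are spread evenly over several coordinates. Here a chosen fraction of the nodes is placed on the coordinate whose reads are sequential.

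\subsection{Code construction}

Let $T\ge2$ and $\ell=r^T$. Index the packets of a node by the vectors $y\in\Z_r^T$, stored in lexicographic order with $y_1$ most significant. Let $e_1,\dots,e_T$ be the unit vectors. Give each node $j$ a \emph{label} $(v_j,w_j)\in[T]\times\Z_r$; labels may repeat.

Let $\lambda_1,\dots,\lambda_n$ be distinct elements of a finite field $\Lf$. Let $\theta$ have degree greater than $(r-1)\ell$ over $\Lf$, and take $\Sigma=\Lf(\theta)$. The code is defined by the following checks, for all $y\in\Z_r^T$:
\begin{align}
\sum_{j=1}^nc_j(y)&=0, \label{eq:check0}\\
\sum_{j=1}^n\lambda_j^{p}\,c_j(y)+\theta\sum_{j:\ y_{v_j}=w_j}c_j(y+pe_{v_j})&=0\qquad(1\le p\le r-1). \label{eq:checkp}
\end{align}

\begin{proposition}
\label{prop:mds}
For every choice of labels, these checks define an $(n,n-r,\ell)$ MDS array code.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:mds}.
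\end{proof}

\subsection{Repair of a node}

Let $Y_i=\{y: y_{v_i}=w_i\}$, a set of $\ell/r$ positions. To repair node $i$, read all packets of the other nodes that have the label of $i$, and read the packets in $Y_i$ from every remaining node. The repair has two stages.
\begin{enumerate}
\item The checks \eqref{eq:check0} with $y\in Y_i$ give $c_i(y)$ for all $y\in Y_i$.
\item Consider a check \eqref{eq:checkp} with $y\in Y_i$. Its first sum is now known. Let $j\ne i$ occur in its second sum. If $v_j\ne v_i$, then $y+pe_{v_j}\in Y_i$, so the term has been read. If $v_j=v_i$, then $w_j=y_{v_i}=w_i$, so node $j$ has been read in full. The only unknown term is $\theta\,c_i(y+pe_{v_i})$. As $y$ and $p$ vary, these terms give all packets of node $i$ outside $Y_i$.
\end{enumerate}
If $v_i=1$, then $Y_i$ is an interval and every read has zero skip cost. In all cases $\skp(S_{ij})\le(1-1/r)\ell$.

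\begin{example}
Let $r=T=2$, so that the packets are stored in the order $00,01,10,11$. At helpers with a different label, failures with labels $(1,0)$ and $(1,1)$ read the positions $\{1,2\}$ and $\{3,4\}$, with zero skip cost. Failures with labels $(2,0)$ and $(2,1)$ read $\{1,3\}$ and $\{2,4\}$, with skip cost one. Moving nodes to the first coordinate lowers the skip cost. Once that coordinate holds the majority, it also raises the number of pairs with equal labels, and each such pair needs a full read.
\end{example}

\subsection{Choice of the labels}

Put $\gamma=\Delta/(1-1/r)\in[0,1]$. Distribute $\lceil\gamma n\rceil$ nodes as evenly as possible among the $r$ labels with $v=1$, and the other nodes as evenly as possible among the remaining $r(T-1)$ labels. Then
\[
\kappa\ \le\ (1-\gamma)(1-1/r)\ =\ \sigma .
\]
Let $\pi$ be the fraction of ordered pairs of distinct nodes that have equal labels. We have $r\beta=1+(r-1)\pi$, and $\pi$ tends to $\gamma^2/r+(1-\gamma)^2/(r(T-1))$ as $n\to\infty$. Letting $T\to\infty$ gives
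\[
\rho_r(\sigma)\ \le\ 1+\Big(1-\frac1r\Big)\gamma^2\ =\ 1+\frac{r}{r-1}\Delta^2 .
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{remark}
Take $n=rT$ and use every label once. The code then has optimal access, and $r$ of the failures have zero skip cost. So the term $2r/(n-1)$ in Theorem~\ref{thm:optimal} has the right order.
\end{remark}

\section{Conclusion and future directions}
\label{sec:conclusion}

For long MDS codes with many parity nodes, sequential repair reads twice the cut-set bound to first order, and $r$ packets per node already suffice to achieve this. Between sequential and optimal-access repair, the excess I/O is quadratic in the reduction of the skip cost. Three questions remain open.

\begin{itemize}
\item \textbf{The exact curve.} For large $r$ and fixed $0<\sigma<1$, Theorem~\ref{thm:main} locates $\rho_r(\sigma)-1$ only within a factor $3+o(1)$. We expect the upper bound to be asymptotically correct, so that $\rho_r(\sigma)\to1+(1-\sigma)^2$, but we have no proof. The exact value of $\rho_r(0)$ for a fixed $r$ is also unknown.

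\item \textbf{Codes of fixed rate.} Theorem~\ref{thm:optimal} applies at every length, but Theorem~\ref{thm:zero} needs $n$ to be a large power of $r$. Can sequential repair approach the cut-set bound when $n/r$ is a large constant? Our argument does not exclude this, because the exceptional helpers in Proposition~\ref{prop:set} may then be a constant fraction of all nodes.

\item \textbf{The number of seeks.} Skip cost charges for the total length of the gaps in a read. One may instead charge for their number. Propositions~\ref{prop:set} and~\ref{prop:typical} do not use the order of the packets and apply to that cost as well, but we do not know the exact trade-off.
\end{itemize}

\appendix

\section{Proof of Proposition~\ref{prop:typical}}
\label{app:typical}

Call a pair $(I,j)$ \emph{exceptional} if $|I|=t$, $j\notin I$ and \eqref{eq:exceptional} holds. By Proposition~\ref{prop:set}, there are fewer than $r\binom nt\le r(en/t)^t$ exceptional pairs.

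Let $j$ be a node that is not typical, and let $C$ be a set with $u_j(C)\le b$ that violates \eqref{eq:typical}. The left side of \eqref{eq:typical} is nonnegative, so $|C|>\mu n$. Since $n\ge(e/\mu)^t$, we have $\mu n\ge e^t>t$. The violation also gives
\[
r\,u_j(C)\,B(C)<(1-\delta)|C|^2 .
\]
Choose $I$ uniformly among the $t$-element subsets of $C$. Then
\[
\Ex B(I)=\frac{t(t-1)}{|C|(|C|-1)}\,B(C)\ \le\ \frac{t^2}{|C|^2}\,B(C).
\]
The nonnegative random variable $Z=r\,u_j(C)\,(t+B(I))$ therefore satisfies
\[
\Ex Z\ \le\ rbt+(1-\delta)t^2\ \le\ (1-\delta/2)\,t^2,
\]
by the choice of $t$. By Markov's inequality, $Z<t^2$ with probability at least $\delta/2$. In that event $(I,j)$ is exceptional, because $u_j(I)\le u_j(C)$.

So each node that is not typical occurs in at least
\[
\frac\delta2\binom{|C|}{t}\ \ge\ \frac\delta2\Big(\frac{\mu n}{t}\Big)^t
\]
exceptional pairs. Comparing the two counts, there are at most $(2r/\delta)(e/\mu)^t=N$ such nodes. \qed

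\section{Proof of Proposition~\ref{prop:mds}}
\label{app:mds}

The argument is that of~\cite{GR17}. Let $P$ be a set of $r$ nodes, and consider the $r\ell\times r\ell$ matrix formed by the coefficients of their packets in \eqref{eq:check0} and \eqref{eq:checkp}. Replace $\theta$ by an indeterminate $X$, and let $D_P(X)\in\Lf[X]$ be the determinant.

The indeterminate occurs linearly in $(r-1)\ell$ rows and not at all in the others, so $\deg D_P\le(r-1)\ell$. At $X=0$ the matrix is, after reordering rows and columns, block diagonal with $\ell$ copies of the Vandermonde matrix of $(\lambda_j)_{j\in P}$. Thus $D_P(0)\ne0$. The degree of $\theta$ over $\Lf$ exceeds $\deg D_P$, so $D_P(\theta)\ne0$.

It follows that every assignment to the $n-r$ nodes outside $P$ extends to exactly one codeword. As $P$ was arbitrary, the code is MDS. \qed

\end{document}
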